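\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par}
\newcommand{\proofend}{\hfill$\Box$\par}
\newcommand{\Ex}{{\bf E}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\circh}{\chi_{\rm circ}}

\begin{document}

\title{\bf The thresholds of graph homomorphism problems are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an arbitrarily small error, where the threshold for
a sparse random graph to have a homomorphism to a fixed graph can lie.
Every interval of average degrees above 1 contains the point at which
homomorphisms to some connected graph disappear. Every interval above the
3-colourability threshold contains a sharp threshold, and is approximately
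the window of a coarse threshold for a graph containing a triangle.
This answers a question of Hatami and Molloy. We also prove the conjecture
of Frieze and Pegden that the circular chromatic numbers of sparse random
graphs are dense.
\end{abstract}

\section{Introduction}

Every fixed graph $H$ gives rise to a random constraint satisfaction
problem: does $G_{n,c/n}$ have a homomorphism to $H$? When $H$ is a clique
this is graph colouring. For three or more colours, Achlioptas and
Friedgut \cite{af} used Friedgut's theorem \cite{ef} to show that the
threshold is sharp. Hatami and Molloy \cite{hm} extended this to all
connected loopless $H$ with an edge: the threshold is sharp exactly when
$H$ contains a triangle.

Those proofs give no information about where the thresholds are.
For particular models there has recently been great progress on that
front. Carenini \cite{car} proved that the $k$-SAT threshold converges,
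Achlioptas and Vorobyev \cite{av} found its value, and Panchenko
\cite{pan} established the M\'ezard--Parisi formula for diluted Potts
models. Here we ask the inverse question. As $H$ ranges over all graphs,
which locations occur?

The question is closely tied to the classification of sharp thresholds.
Hatami and Molloy's {\em Hypothesis A} says that a threshold is sharp
whenever all unicyclic instances are satisfiable. It fails for general
constraint satisfaction problems. For undirected graphs it reads as follows.

\noindent{\bf Hypothesis A for graphs:} {\em If a loopless graph $H$
contains a triangle, then the $H$-homomorphism problem has a sharp
threshold.}

They left this open for disconnected $H$, and reduced it to a question
about locations \cite[Section 3]{hm}. Can a fixed triangle-free graph
receive $G_{n,c/n}$, with probability not tending to zero, above the
3-colourability threshold?

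We show that triangle-free graphs can have their thresholds in any
prescribed subinterval of $(1,\infty)$ (Theorem \ref{twide}). A sharp
threshold for a connected graph is never below that of the triangle, and
we show that this is the only restriction on its approximate location
(Theorem \ref{tsharp}). It follows that Hypothesis A for graphs is false.
In fact, the coarse window can be placed anywhere above the
3-colourability threshold, and the probability of a homomorphism can be
made to drop abruptly at any finite number of chosen places inside it
(Theorem \ref{tcoarse}).

Frieze and Pegden \cite{fp} raised a related problem for the natural
family of targets that interpolates between the cliques. They conjectured
that the circular chromatic numbers of sparse random graphs are dense,
meaning that no interval in $[2,\infty)$ is almost surely avoided at every
average degree. We prove this, and show that the corresponding sharp
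thresholds are strictly increasing (Theorem \ref{tcirc}).

These results stop short of the main problem in the area. We do not locate
the 3-colourability threshold. For each graph that we construct, we
confine the threshold to a short interval, but we do not prove that it
converges.

\subsection{The random model}

Write $G_c$ for $G_{n,c/n}$, and $G\to H$ if there is a homomorphism from
$G$ to $H$. An event holds {\em almost surely} (a.s.) if its probability
tends to 1 as $n\to\infty$, with all other parameters fixed. We say that
$H$ has the {\em sharp threshold} $c_H(n)$ if, for every $\epsilon>0$, a.s.
$G_{(1-\epsilon)c_H(n)}\to H$ and a.s.
$G_{(1+\epsilon)c_H(n)}\not\to H$. We set
\[ c_3^+=\limsup_{n\to\infty}c_{K_3}(n). \]

A {\em walk} may repeat vertices and edges, and a {\em path} may not.
The {\em odd girth} of a graph is the length of its shortest odd cycle,
or $\infty$ if the graph is bipartite. It is also the length of the
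shortest odd closed walk. So if $G\to H$, then the odd girth of $G$ is at
least that of $H$. We write $B_\ell(v)$ and $B_\ell(Z)$ for the sets of
vertices within distance $\ell$ of a vertex $v$ and of a set $Z$.

For $c>1$, let $\theta(c)$ be the survival probability of the
Galton--Watson tree with Poisson$(c)$ offspring. Recall that $G_c$ then
a.s. has a unique giant component, that every other component has at most
one cycle, and that only $o(n)$ vertices lie in unicyclic components
\cite{jlr}.

\subsection{Two families of targets}

Let $\ell=2s+1\ge3$. A colouring of the vertices of a graph is
{\em $\ell$-wide} if the two ends of every walk of length $\ell$ have
different colours. The same then holds for all shorter odd walks, since a
walk can be lengthened by going back and forth along an edge. Such
colourings, and universal graphs for them, were studied by Gy\'arf\'as,
Jensen and Stiebitz \cite{gjs} and by Simonyi and Tardos \cite{st}. We
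need a connected version of their construction.

\begin{lemma}\label{luniv}
For every odd $\ell\ge3$ and every $m\ge\ell+2$ there is a connected graph
$W_{\ell,m}$ of odd girth $\ell+2$ such that:
\begin{enumerate}
\item[(a)] if $G$ has an $\ell$-wide colouring with $m$ colours, then
$G\to W_{\ell,m}$;
\item[(b)] if $G\to W_{\ell,m}$, then $G$ has an $\ell$-wide colouring
with $m+2$ colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the vertices of $W$ be the tuples $(A_0,\ldots,A_s)$ of subsets of
$\{1,\ldots,m\}$ with $|A_0|=1$. Join $A$ to $A'$ if
$A_s\cap A'_s=\emptyset$ and, for all $i<s$, both $A_i\subseteq A'_{i+1}$
and $A'_i\subseteq A_{i+1}$. Given an $\ell$-wide colouring of $G$, let
$A_i(v)$ be the set of colours at the ends of the walks of length $i$
from $v$. This defines a homomorphism $G\to W$.

Colouring each tuple by $A_0$ is an $\ell$-wide colouring of $W$. Indeed,
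the colours at the ends of a walk of length $\ell$ belong to the last
coordinates of its two middle vertices, and these are disjoint. In
particular, $W$ has no odd closed walk of length at most $\ell$.

Form $W_{\ell,m}$ by joining a new vertex to one vertex in each component
of $W$, using internally disjoint paths of length $\ell+1$. The new
vertices induce a tree, which we colour properly with two new colours.
Consider a walk of length $\ell$. If both ends are old, its excursions
into the tree are closed and even. If both ends are new, its excursions
into $W$ are closed and even. In either case, deleting the excursions
shows that the ends have different colours. So the colouring is
$\ell$-wide, and pulling it back gives (b). Finally, giving the vertices
of $C_{\ell+2}$ distinct colours shows that $C_{\ell+2}\to W_{\ell,m}$.
\end{proof}

Our first theorem locates the threshold for $W_{\ell,m}$ at about
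$m^{1/\ell}$.

\begin{theorem}\label{twide}
Let $1<a<\mu<b$. For every sufficiently large odd $\ell$, the graph
$W=W_{\ell,\lceil\mu^\ell\rceil}$ has the following properties.
\begin{enumerate}
\item[(a)] A.s. every subgraph of $G_a$ with odd girth greater than $\ell$
is homomorphic to $W$.
\item[(b)] There is $\beta>0$ such that a.s. $G_b-Z\not\to W$ for every
set $Z$ of at most $\beta n$ vertices.
\end{enumerate}
\end{theorem}

By monotonicity, (a) holds for all smaller average degrees and (b) for all
larger ones. The probability that $G_a$ has odd girth greater than $\ell$
tends to a positive constant \cite{jlr}. So taking $a>c_3^+$ answers the
question of Hatami and Molloy in the affirmative. That particular
conclusion can also be deduced from the theory of restricted dualities for
classes of bounded expansion \cite{no,now}. That route gives no matching
upper bound on the threshold, and our other applications depend on having
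one.

\begin{theorem}\label{tsharp}
Let $1<a<b$ with $b>c_3^+$. There is a connected graph $H$ containing a
triangle whose sharp threshold satisfies
\[ a\le\liminf_{n\to\infty} c_H(n)\le\limsup_{n\to\infty} c_H(n)\le b. \]
\end{theorem}

\begin{theorem}\label{tcoarse}
Let $c_3^+\le t_0<t_1<\cdots<t_j$ and $\epsilon>0$. There are a graph $H$
containing a triangle and odd integers $3\le\ell_1<\cdots<\ell_j$ such
that $\Pr[G_c\to H]$ tends to $1$ for $c\le t_0-\epsilon$, to $0$ for
$c\ge t_j+\epsilon$, and to
\[
\exp\Bigg(-\sum_{\substack{3\le i\le\ell_k\\ i\ {\rm odd}}}
\frac{c^i\big(1-(1-\theta(c))^i\big)}{2i}\Bigg)
\qquad\text{for }t_{k-1}+\epsilon\le c\le t_k-\epsilon .
\]
\end{theorem}

The second family consists of the circular cliques; see Zhu \cite{zhu}.
For $r\ge2$, a {\em circular $r$-colouring} maps the vertices to
$\mathbb R/\mathbb Z$ so that adjacent vertices are at distance at least
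$1/r$. The least $r$ for which $G$ has one is its {\em circular chromatic
number} $\circh(G)$. With this convention an edgeless graph has
$\circh=2$, and every other graph has $\lceil\circh\rceil=\chi$.
For rational $r$ there is a finite graph $K_r$ such that $\circh(G)\le r$
iff $G\to K_r$. When $r\ge3$ it is connected and contains a triangle, so
it has a sharp threshold.

\begin{theorem}\label{tcirc}
\begin{enumerate}
\item[(a)] For all $2\le x<y$ there is a constant $c$ such that
$\Pr[x<\circh(G_c)<y]$ does not tend to $0$.
\item[(b)] For all rationals $3\le r<r'$,
\[ \liminf_{n\to\infty}\big(c_{K_{r'}}(n)-c_{K_r}(n)\big)>0. \]
\end{enumerate}
\end{theorem}

Part (a) is the conjecture of Frieze and Pegden. For $x\ge3$, part (b)
gives more. If $x<r<r'<y$ and $c(n)$ is midway between the two thresholds,
then a.s. $x<\circh(G_{c(n)})<y$.

\subsection{Tools}

Besides the theorem of Hatami and Molloy, we use the following result of
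{\L}uczak and McDiarmid \cite{lm}.

\begin{lemma}\label{lcut}
For all $c>1$ and $\epsilon>0$ there is $\delta>0$ such that a.s. every
partition of the giant component of $G_c$ into two sets, each of size at
least $\epsilon n$, is crossed by more than $\delta n$ edges.
\end{lemma}

We also use local convergence in its standard form. For a fixed radius,
the proportion of vertices of $G_c$ whose rooted ball has a given property
converges in probability to the probability of that property in the
Poisson$(c)$ Galton--Watson tree.

\begin{lemma}\label{lballs}
Let $c>1$ and let $p\ge2$ be an integer. There is a constant $C_p$, depending
only on $c$ and $p$, such that for all fixed $\ell$ and $D$, the set
$Y=\{v:|B_\ell(v)|>D\}$ in $G_c$ a.s. satisfies
\[ |B_\ell(Y)|\le C_p\,c^{p\ell}D^{1-p}\,n . \]
Moreover, for all $\ell$ and $\epsilon>0$ there is $\beta>0$ such that
a.s. $|B_\ell(Z)|\le\epsilon n$ whenever $|Z|\le\beta n$.
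\end{lemma}

\begin{proof}
Let $Z_i$ be the size of generation $i$ of the Poisson$(c)$ tree. The
martingale $Z_i/c^i$ is bounded in $L^p$, so
$\Ex(Z_0+\cdots+Z_\ell)^p=O(c^{p\ell})$. A ball in $G_c$ is dominated by
the corresponding ball in the Bin$(n,c/n)$ tree, whose moments converge to
those in the Poisson tree. Also
\[ \Ex|B_\ell(Y)|\le n\,D^{1-p}\,\Ex|B_\ell(v)|^p. \]
Membership of $B_\ell(Y)$ depends only on the ball of radius $2\ell$, so
$|B_\ell(Y)|/n$ converges in probability to the limit of its mean. This
proves the first claim. For the second, choose $D$ so that a.s.
$|B_\ell(Y)|\le\epsilon n/2$, and take $\beta=\epsilon/(2D)$.
\end{proof}

Small subgraphs of $G_c$ are very sparse. We need to keep track of how
small they must be.

\begin{lemma}\label{lsparse}
For every $c>1$ there is $C=C(c)$ such that, for each fixed $h\ge2$, a.s.
every subgraph of $G_c$ with $v$ vertices, $1\le v\le e^{-Ch}n$, has fewer
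than $(1+1/h)v$ edges.
\end{lemma}

\begin{proof}
Put $f=\lceil(1+1/h)v\rceil$. For large $C$, the expected number of
offending vertex sets of size $v$ is at most
\[
\binom nv\binom{\binom v2}{f}\Big(\frac cn\Big)^f\le
\left[\frac{e^2c}{2}\Big(\frac{ecv}{2n}\Big)^{1/h}\right]^v\le2^{-v}.
\]
The middle expression tends to 0 for each fixed $v$. So the sum over $v$
tends to 0.
\end{proof}

The next step is the familiar removal of long paths of vertices of degree
two; compare \cite{fp,ggh}.

\begin{corollary}\label{cthread}
Let $g\ge3$ be odd. A.s. every nonempty subgraph $F$ of $G_c$ on at most
$e^{-3Cg}n$ vertices satisfies:
\begin{enumerate}
\item[(a)] $F$ has a vertex of degree at most $1$, or two adjacent
vertices of degree $2$;
\item[(b)] if $F$ has odd girth at least $g$, then $F\to C_g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lsparse} with $h=3g$. Suppose that $F$ has $v$ vertices,
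$f$ edges, minimum degree at least 2, and no component that is a cycle.
Suppressing the vertices of degree 2 leaves a multigraph of minimum degree
at least 3, which has at most $3(f-v)<v/g$ edges. One of these edges
corresponds to a path or closed path in $F$ of length greater than $g$,
all of whose internal vertices have degree 2. This gives (a).

For (b), use induction. Delete a vertex of degree at most 1, a component
that is a cycle, or the internal vertices of such a path. A homomorphism
from what remains always extends. In the last case this is because any two
vertices of $C_g$, equal or not, are joined by walks of every length at
least $g-1$.
\end{proof}

\section{Wide colourings}

A typical vertex of $G_c$ in the giant component reaches about $c^\ell$
vertices by walks of length $\ell$. So Theorem \ref{twide} says that the
greedy bound for a typical vertex has the right exponent. For part (a) we
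must deal with the vertices that have unusually large balls.

\noindent{\bf Proof of Theorem \ref{twide}(a).}
Fix $a_1$ with $a<a_1<\mu$, and put $D=a_1^\ell$. Let $Y$ be the set of
vertices of $G_a$ with $|B_\ell(v)|>D$. Take $C=C(a)$ from Lemma
\ref{lsparse}, and choose $p$ so that $a(a/a_1)^{p-1}<e^{-3C-1}$. If $\ell$
is large, Lemma \ref{lballs} shows that a.s.
\[ |B_\ell(Y)|\le C_pe^{-(3C+1)\ell}n\le e^{-3C(\ell+2)}n. \]

Let $F$ be a subgraph of $G_a$ with odd girth greater than $\ell$. By
Corollary \ref{cthread}(b), the part of $F$ induced by $B_\ell(Y)$ has a
homomorphism to $C_{\ell+2}$. Colour the vertices of $F$ in $Y$ by their
images. A walk of length $\ell$ between two of them stays inside
$B_\ell(Y)$, and $C_{\ell+2}$ has no closed walk of length $\ell$. So its
ends have different colours.

Each remaining vertex is joined by walks of length $\ell$ to at most
$D-1$ vertices, and not to itself. Colour these vertices greedily with
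$\lceil D\rceil$ further colours. We obtain an $\ell$-wide colouring of $F$
with $\lceil a_1^\ell\rceil+\ell+2\le\mu^\ell$ colours, and Lemma
\ref{luniv}(a) completes the proof.
\proofend

For part (b) we bound the size of a colour class, after restricting to
vertices whose neighbourhoods branch well. A small set $S$ of such
vertices expands almost without loss for $s$ steps. The resulting set is
large, but it is determined by $S$. This lets us find an edge inside it by
a union bound over the choices of $S$.

\begin{lemma}\label{lwalk}
Let $1<\rho<c$. There is $\gamma>0$ such that, for every sufficiently
large odd $\ell$, a.s. $G_c$ has a set $K$ of at least $\gamma n$ vertices
with the following property. Every $S\subseteq K$ with
$|S|\ge\rho^{-\ell}n$ contains both ends of a walk of length $\ell$.
\end{lemma}

\begin{proof}
Fix $\rho<\rho_1<\rho_2<c_1<c$. We may assume that $G_c$ contains
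$G'\cup G''$, where $G'$ and $G''$ are independent copies of $G_{c_1}$ and
$G_{c-c_1}$. Put $\theta=\theta(c_1)$, and let $3\gamma$ be the
probability that a Poisson variable with mean $c_1\theta/4$ is at least 2.

By the Kesten--Stigum theorem, generation $r-1$ of the Poisson$(c_1)$ tree
has at least $\rho_2^r$ members with probability tending to $\theta$ as
$r\to\infty$. Fix $r$ so large that this probability exceeds $\theta/2$
and that
\[
\Pr\big[{\rm Bin}(\lceil\rho_2^r\rceil,2\gamma)\ge\Delta\big]\ge\tfrac12,
\qquad\text{where }\Delta=\lceil2\rho_1^r\rceil .
\]
Next fix $M\ge2$ so large that the first probability still exceeds
$\theta/2$ when we count only members all of whose proper ancestors have
fewer than $M$ children. We also require that a vertex has $M$ or more
children with probability at most $\gamma$. None of these constants
depends on $\ell$.

A path of length $r$ in $G'$ is {\em tame} if all of its vertices, except
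possibly the last, have degree at most $M$. Let $K_0$ be the whole vertex
set. Put $v$ in $K_{j+1}$ if there are two distinct edges at $v$ such that,
for each of them, the tame paths from $v$ that begin with that edge end in
at least $\Delta$ different vertices of $K_j$.

\noindent{\em Claim 1: For each fixed $j$, a.s. $|K_j|\ge\gamma n$.}

In the Galton--Watson tree, call every vertex {\em $0$-good}. Call a vertex
$u$ {\em $j$-useful} if it has at least $\Delta$ $j$-good descendants
$r-1$ generations below it, each reached from $u$ by a path whose vertices
other than the last have fewer than $M$ children. Call a vertex
{\em $(j+1)$-good} if it has fewer than $M$ children and at least two of
them are $j$-useful.

Suppose that a vertex is $j$-good with probability at least $2\gamma$. The
subtrees below a given generation are independent, so a vertex is
$j$-useful with probability at least $\theta/4$. The number of $j$-useful
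children of a vertex is therefore Poisson with mean at least
$c_1\theta/4$. So a vertex is $(j+1)$-good with probability at least
$3\gamma-\gamma=2\gamma$. By induction this bound holds for all $j$.
Membership of $K_j$ depends on a ball of bounded radius, and a $j$-good
vertex meets the definition. The claim follows from local convergence.

\noindent{\em Claim 2: There is $\delta>0$ such that a.s. the following
holds for all $j$. If $S\subseteq K_{j+1}$ and $n^{2/3}\le|S|\le\delta n$,
then the paths of length $r$ from $S$ end in at least $\rho_1^r|S|$
vertices of $K_j$.}

Put $h=48\Delta rM^r$ and $\delta=e^{-C(c_1)h}/(3\Delta r)$. A.s. $G'$
satisfies Lemma \ref{lsparse} for this $h$, and has at most $\sqrt n$
cycles of length less than $h$.

For each $v\in S$ choose $2\Delta$ tame paths witnessing that
$v\in K_{j+1}$, and let $U$ be the union of all the chosen paths. It has
$u\le3\Delta r|S|$ vertices. A component of $U$ with $u'$ vertices can be
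made into a tree by deleting fewer than $u'/h+1$ edges. At most
$u/h+\sqrt n$ components contain a cycle. So we can make $U$ into a forest
by deleting at most $2u/h+\sqrt n$ edges.

A given edge lies on tame paths from at most $2M^r$ starting vertices.
Hence the number of $v\in S$ that lose one of their paths is at most
\[ 2M^r\Big(\frac{6\Delta r|S|}{h}+\sqrt n\Big)\le\frac{|S|}2 . \]
Root each tree of the forest, and consider a vertex $v\in S$ that keeps
all of its paths. At least one of its two chosen edges leads to a child of
$v$. The $\Delta$ paths beginning with that edge move away from the root
at every step, so $v$ is the $r$th ancestor of each of their ends. Thus
different vertices $v$ give disjoint sets of ends. In total we find at
least $\Delta|S|/2\ge\rho_1^r|S|$ vertices of $K_j$, which proves the
claim.

Now let $\ell=2s+1$, $J=\lfloor s/r\rfloor$ and $K=K_J$. Fix an outcome of
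$G'$ satisfying both claims. It is enough to consider sets $S\subseteq K$
of size exactly $\sigma n=\lceil\rho^{-\ell}n\rceil$. Let $A(S)$ be the
set of ends of walks of length $rJ$ from $S$ in $G'$. Apply Claim 2 $J$
times, passing to a subset of size $\lfloor\delta n\rfloor$ whenever the
current set is larger than that. This gives
\[ |A(S)|\ge\min\{\delta,\ \rho_1^{rJ}\sigma\}\,n . \]
An edge of $G''$ inside $A(S)$ yields a walk of odd length
$2rJ+1\le\ell$ with both ends in $S$, and hence one of length $\ell$.

There are at most $\exp(\sigma n(1+\ell\log\rho))$ choices for $S$. For
each, the probability that there is no such edge is at most
\[
\exp\Big(-\frac{(c-c_1)|A(S)|^2}{3n}\Big)\le
\exp\Big(-\frac{c-c_1}3\,\sigma n\,
\min\Big\{\frac{\delta^2}{\sigma},\ \rho_1^{2rJ}\sigma\Big\}\Big).
\]
Since $2rJ\ge\ell-2r$ and $\rho_1>\rho>1$, both terms in the minimum grow
exponentially with $\ell$. So for large $\ell$ the union bound tends to 0.
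\end{proof}

\noindent{\bf Proof of Theorem \ref{twide}(b).}
Choose $\rho$ with $\mu<\rho<b$, and apply Lemma \ref{lwalk} to $G_b$.
Take $\ell$ large enough that $m=\lceil\mu^\ell\rceil$ also satisfies
$\gamma/(2m+4)\ge\rho^{-\ell}$. By Lemma \ref{lballs} there is $\beta>0$
such that a.s. $|B_\ell(Z)|\le\gamma n/2$ whenever $|Z|\le\beta n$.

Suppose that $G_b-Z\to W$ for such a set $Z$. Then $G_b-Z$ has an
$\ell$-wide colouring with $m+2$ colours. Some colour occurs on a set
$S\subseteq K\setminus B_\ell(Z)$ of size at least $\rho^{-\ell}n$. By
Lemma \ref{lwalk}, $G_b$ has a walk of length $\ell$ with both ends in
$S$. This walk cannot reach $Z$, so the colouring is not $\ell$-wide, a
contradiction.
\proofend

\section{Sharp thresholds}

To turn the threshold of $W_{\ell,m}$ into a sharp one, we attach a
triangle. A homomorphism could now use the triangle on one part of the
random graph and $W_{\ell,m}$ on another, which might raise the threshold.
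We prevent this by attaching the triangle through a very long path.

\noindent{\bf Proof of Theorem \ref{tsharp}.}
Take $W$ and $\beta$ from Theorem \ref{twide}, with any $\mu\in(a,b)$. Set
$\epsilon=\min\{\beta/2,\,e^{-9C(b)}\}$, take $\delta$ from Lemma
\ref{lcut} with $c=b$, and fix an integer $L>b/\delta$. Let $H$ consist of
a triangle and a disjoint copy of $W$, joined by a path
$p_0p_1\cdots p_L$ with $p_0$ in the triangle and $p_L$ in $W$.

This graph is connected and contains a triangle, so it has a sharp
threshold $c_H(n)$ by \cite{hm}. By Theorem \ref{twide}(a), the
probability that $G_a\to H$ is bounded away from 0. Therefore
$\liminf c_H(n)\ge a$.

It remains to show that a.s. $G_b\not\to H$. We may assume that $G_b$ has
at most $bn$ edges, that it is not 3-colourable, and that it has the
almost sure properties established above. Suppose that $f$ is a
homomorphism from $G_b$ to $H$. For some $j$, at most $bn/L<\delta n$
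edges are mapped to $p_jp_{j+1}$. This edge is a bridge of $H$. Let $V_1$
be the set of vertices of the giant component that are mapped to the side
containing the triangle, and let $V_2$ be the rest of the giant component.
By Lemma \ref{lcut}, one of these sets has fewer than $\epsilon n$
vertices.

{\em Case 1: $|V_1|<\epsilon n$.} Let $Z$ consist of $V_1$ and the
unicyclic components, so that $|Z|\le\beta n$. The path
$p_{j+1}\cdots p_L$ can be folded onto an edge of $W$, so $G_b[V_2]\to W$.
The rest of $G_b-Z$ consists of tree components. Hence $G_b-Z\to W$,
contrary to Theorem \ref{twide}(b).

{\em Case 2: $|V_2|<\epsilon n$.} Properly 3-colour the triangle together
with $p_0\cdots p_j$ so that $p_j$ has colour 1, and pull this colouring
back to $V_1$. Every vertex of $V_2$ with a neighbour in $V_1$ lies in the
independent set $I=V_2\cap f^{-1}(p_{j+1})$, and all those neighbours have
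colour 1. So to extend the colouring we need a proper 3-colouring of
$G_b[V_2]$ that avoids colour 1 on $I$.

Every subgraph of $G_b[V_2]$ has such a colouring, by induction and
Corollary \ref{cthread}(a) with $g=3$. A vertex of degree at most 1 has at
least two permitted colours, so it can be coloured last. If there is no
such vertex, there are two adjacent vertices of degree 2. One of them is
outside $I$, so it has three permitted colours and can be coloured last.

Thus the giant component is 3-colourable. So are the other components, as
each has at most one cycle. This contradicts our assumption on $G_b$.
\proofend

\section{Coarse thresholds}

\noindent{\bf Proof of Theorem \ref{tcoarse}.}
We may assume that $t_0-\epsilon>1$. Let $H_0$ be given by Theorem
\ref{tsharp} with $a=t_0-\epsilon/2$ and $b=t_0+\epsilon/2$. For
$1\le k\le j$, let $H_k$ be given by Theorem \ref{twide} with
$a=t_k-\epsilon$, $\mu=t_k$, $b=t_k+\epsilon$ and $\ell=\ell_k$. We choose
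these lengths so that $\ell_1<\cdots<\ell_j$. Let $H$ be the disjoint
union of $H_0,\ldots,H_j$.

For $c\le t_0-\epsilon$, a.s. $G_c\to H_0$. Now suppose that
$c\ge t_0+\epsilon$, and let $T$ be the giant component of $G_c$. All
other components a.s. map to the triangle. So a.s. $G_c\to H$ iff
$T\to H_k$ for some $k$. For the same reason, a.s. $T\not\to H_0$.

If $k\ge1$ and $c\ge t_k+\epsilon$, then a.s. $T\not\to H_k$. This follows
from Theorem \ref{twide}(b), with $Z$ the union of the unicyclic
components. If $c\le t_k-\epsilon$, then by Theorem \ref{twide}(a), a.s.
$T\to H_k$ iff the odd girth of $T$ exceeds $\ell_k$.

This settles the case $c\ge t_j+\epsilon$. It also shows that for
$t_{k-1}+\epsilon\le c\le t_k-\epsilon$, a.s. $G_c\to H$ iff $T$ has no
odd cycle of length at most $\ell_k$. The numbers of cycles of fixed
lengths $i$ in $G_c$ are asymptotically independent Poisson variables with
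means $c^i/(2i)$ \cite{jlr}. Exploring outwards from the vertices of these
cycles gives, in the limit, independent Poisson$(c)$ trees. So each cycle
of length $i$ lies in $T$ with limiting probability $1-(1-\theta(c))^i$,
independently of the others. The stated formula follows.
\proofend

The same argument applies to the disjoint union of a triangle and the
graph $W$ of Theorem \ref{twide}. Its threshold is sharp if
$b<\liminf c_{K_3}(n)$, and coarse if $a>c_3^+$. Hatami and Molloy
observed that classifying the sharp thresholds of all constraint
satisfaction problems requires locating the 3-colourability threshold. We
see that this obstacle is already present for undirected graphs with two
components.

\section{Circular colourings}

We show that adding a small linear number of random edges typically
changes the circular chromatic number only slightly. The idea is to rotate
the colouring near the new edges and let the rotation die away gradually.
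Slack in the circumference has been used in a similar way to extend
precolourings of far-apart vertices \cite{aw}.

\begin{lemma}\label{lrotate}
Let $\eta>0$ and $L=\lceil1/\eta\rceil$. Let $G^+$ be obtained from $G$ by
adding some {\em new} edges. Suppose that every connected unicyclic
subgraph of $G^+$, with $v$ vertices say, has fewer than $v/(2L+2)$ new
edges. Then
\[ \frac1{\circh(G^+)}\ge\frac1{\circh(G)}-\eta . \]
\end{lemma}

\begin{proof}
Let $R$ be the set of ends of new edges. Call two vertices of $R$
{\em close} if their distance in $G$ is at most $L$. The {\em clusters}
are the classes of the equivalence relation generated by closeness. The
new edges form a multigraph $Q$ on the set of clusters.

We claim that $Q$ is a forest. Otherwise, take a cycle of $Q$, possibly a
loop or a pair of parallel edges. In each cluster on this cycle, join the
point of entry to the point of exit by a sequence of distinct vertices of
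$R$, each close to the next. Let $p$ be the total number of vertices of
$R$ used. Form a subgraph $F$ from the new edges of the cycle, shortest
paths in $G$ between consecutive vertices of the sequences, and one new
edge at each of the $p$ vertices.

The graph $F$ is connected and has $v\le p(L+1)$ vertices. It contains a
cycle, since it has a closed walk that uses some new edge exactly once.
Its new edges cover at least $p$ vertices, so they include a forest with
at least $p/2$ edges. Extend this forest to a spanning tree of $F$, and
add one more edge of $F$. The result is unicyclic and has at least
$v/(2L+2)$ new edges, a contradiction.

Let $f$ be an optimal circular colouring of $G$. Working outwards from a
root in each tree of $Q$, choose an angle $\alpha_X\in[0,1)$ for each
cluster $X$, so that the ends of every new edge become antipodal when $f$
is rotated by $\alpha_X$ on $X$. Define
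\[
\phi(u)=\max\Big\{0,\ \max_X\big(\alpha_X-\eta\,\dist_G(u,X)\big)\Big\}.
\]
Different clusters are at distance greater than $1/\eta$, so
$\phi=\alpha_X$ on $X$. Along an edge of $G$, the function $\phi$ changes
by at most $\eta$. Under $f+\phi$, the ends of each new edge are therefore
at distance $1/2$, and the ends of each old edge are at distance at least
$1/\circh(G)-\eta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{tcirc}.}
Couple the random graphs by giving each pair of vertices an independent
uniform label in $[0,n]$, and letting $G_c$ consist of the pairs with
label at most $c$. Fix $\eta>0$ and $c_0\ge1$, and put
$L=\lceil1/\eta\rceil$. Choose an integer $N>c_0$ with
$2ec_0N^{-1/(2L+2)}\le1/2$, and set $\delta=c_0/N$.

For $0\le c\le c_0-\delta$, call a connected unicyclic subgraph of
$G_{c_0}$ with $v$ vertices {\em $c$-bad} if at least $v/(2L+2)$ of its
labels lie in $(c,c+\delta]$. There are at most $v^v$ connected unicyclic
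graphs on $v$ labelled vertices. So the expected number of $c$-bad
subgraphs with $v$ vertices is at most
\begin{equation}\label{ebad}
\binom nv v^v\Big(\frac{c_0}n\Big)^v2^vN^{-v/(2L+2)}\le2^{-v}.
\end{equation}
If there is no $c$-bad subgraph, then Lemma \ref{lrotate} gives
\begin{equation}\label{estep}
\frac1{\circh(G_{c+\delta})}\ge\frac1{\circh(G_c)}-\eta .
\end{equation}

For part (a), take $\eta<1/x-1/y$, and take $c_0$ so large that a.s.
$\chi(G_{c_0})>y+1$. Fix $g$ with $N2^{1-g}\le1/2$. Let $E_1$ be the event
that $G_{c_0}$ has girth at least $g$. Its probability tends to a positive
constant. Let $E_2$ be the event that for some
$c\in\{0,\delta,\ldots,c_0-\delta\}$ there is a $c$-bad subgraph with at
least $g$ vertices. By (\ref{ebad}), $\Pr[E_2]\le1/2$.

The conditional probability of $E_2$ given the unlabelled edge set of
$G_{c_0}$ is an increasing function of that set, while $E_1$ is
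decreasing. So Harris's inequality gives
$\Pr[E_1\setminus E_2]\ge\Pr[E_1]/2$. On $E_1\setminus E_2$, every
unicyclic subgraph has at least $g$ vertices, and so (\ref{estep}) holds
at each of the $N$ steps.

The sequence $1/\circh(G_{i\delta})$ starts at $1/2\ge1/x$ and a.s. ends
below $1/y$. If it never falls by more than $\eta$, then its first term
below $1/x$ is greater than $1/y$. Hence
\[
\liminf_{n\to\infty}\ \sum_{i=1}^N\Pr[x<\circh(G_{i\delta})<y]>0 .
\]
Since $N$ is fixed, one of the summands does not tend to 0.

For part (b), take $\eta=1/r-1/r'$, and take $c_0$ greater than
$c_{K_r}(n)+1$ for all large $n$. Put $c=c_{K_r}(n)-\delta/4$. Then a.s.
$\circh(G_c)\le r$. By (\ref{ebad}), a $c$-bad subgraph exists with
probability at most $\sum_{v\ge3}2^{-v}=1/4$. So (\ref{estep}) shows that
$G_{c+\delta}\to K_{r'}$ with probability at least $3/4-o(1)$. As the
threshold for $K_{r'}$ is sharp, it follows that
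\[ c_{K_{r'}}(n)\ge c_{K_r}(n)+3\delta/4-o(1). \]
\proofend

\section{Future directions}

Theorems \ref{twide} and \ref{tsharp} describe the possible locations of
homomorphism thresholds only up to a small error. It would be interesting
to find a connected graph containing a triangle whose sharp threshold has
a closed form.

Theorem \ref{tcirc} shows that the sharp thresholds of the circular
cliques increase strictly. It does not say whether they vary continuously
with $r$. A jump at $r$ would mean that the circular chromatic number
stays at $r$ while a linear number of edges are added.

\begin{question}
For which rationals $r\ge3$ is there an interval of values of $c$ on which
a.s. $\circh(G_c)=r$?
\end{question}

\end{document}
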